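# A short proof of the monotonicity theorem for the fractional Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrach and Lin proved that two bounded potentials in the fractional Schrödinger equation are ordered if and only if their Dirichlet-to-Neumann maps are ordered up to a finite-dimensional subspace. We give a short, self-contained proof that includes resonant potentials. It uses neither localized potentials nor the Ghosh–Salo–Uhlmann unique continuation theorem. The same two elementary lemmas also give their results on Lipschitz stability, simultaneously localized potentials and inclusion detection.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a nonempty bounded open set, where $n\ge1$, and let $0<s<1$. For real $q\in L^\infty(\Omega)$, let $\Lambda(q)$ be the exterior Dirichlet-to-Neumann map of
$$(-\Delta)^su+qu=0\quad\text{in }\Omega,$$
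and let $d(q)$ be the Morse index of the Dirichlet problem. Zero may be a Dirichlet eigenvalue, in which case $q$ is called *resonant*. The symbol $\ge_d$ denotes an inequality of quadratic forms on a closed subspace of codimension at most $d$, and $\ge_{\rm fin}$ means $\ge_d$ for some finite $d$. Section 2 gives the full definitions.

**Theorem 1.** *For $q_1,q_2\in L^\infty(\Omega)$ the following are equivalent:*

1. *$q_1\ge q_2$ almost everywhere in $\Omega$;*
2. *$\Lambda(q_1)\ge_{d(q_2)}\Lambda(q_2)$;*
3. *$\Lambda(q_1)\ge_{\rm fin}\Lambda(q_2)$.*

This is the main theorem of Harrach and Lin [HL2, Theorem 4.1], where it is stated for Lipschitz $\Omega$. The difficult implication is $3\Rightarrow1$.

### Previous work

The proof in [HL2] constructs localized potentials, that is, solutions concentrating on a prescribed set, inside every subspace of finite codimension. The construction [HL2, Theorem 3.10] uses:

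- the unique continuation theorem of Ghosh, Salo and Uhlmann [GSU], which rests on the Caffarelli–Silvestre extension and Carleman estimates of Rüland [R];
- Neumann traces for inhomogeneous problems and adjoints of "virtual measurement operators", with compatibility conditions at resonance [HL2, Lemmas 2.3 and 3.12];
- a range-inclusion criterion modulo finite-dimensional spaces, together with an algebraic lemma [HL2, Lemmas 3.13 and 3.14].

For positive potentials there is a shorter proof by Runge approximation [HL1]. Rüland and Sincich [RS] extended Runge approximation to resonant potentials on smooth domains. Both works rely on the same unique continuation theorem. Later monotonicity results for semilinear and logarithmic equations [L, HLW] also use unique continuation and localized potentials. I know of no earlier proof of the full Theorem 1 simpler than that of [HL2].

### What is new

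We represent each exterior datum by its extension $F$ of least $H^s$ norm, which does not depend on $q$. Two facts then suffice.

- These extensions are dense in $L^2(\Omega)$, because $|t|^{2s}$ is not meromorphic at $0$ (Lemma 2).
- After imposing boundedly many linear conditions on $F$, the solution with potential $q$ equals $F$ up to a small relative error in $L^2(\Omega)$ (Lemma 3).

The form of $\Lambda(q_1)-\Lambda(q_2)$ is therefore close to $\int_\Omega(q_1-q_2)F^2$ on a subspace of finite codimension, and the sign of $q_1-q_2$ can be read off. This reduction is the new step. It removes all three ingredients listed above, and it needs no approximation theorem for the equation with potential $q$.

Beyond elementary Hilbert space theory and complex analysis, we use only Rellich's compactness theorem, the spectral theorem for compact self-adjoint operators, and the analyticity of Fourier transforms of compactly supported functions.

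Sections 2–4 contain the whole proof of Theorem 1. Section 5, which is not needed for it, derives further results of [HL2] from the same two lemmas.

**Credit.** The proof of the easy implication $1\Rightarrow2$ is that of [HL2]. The idea of controlling a compact perturbation in a monotonicity argument by discarding finitely many directions comes from [HPS]. Lemma 2(a) is a weak form of the approximation theorems of [DSV, GSU]. We prove it by the usual duality argument and a classical Paley–Wiener observation. This suffices because Theorem 1, as in [HL2], uses data on the whole exterior.

## 2. Setting

The definitions are those of [HL2]. Functions are real-valued, apart from Fourier transforms. We write $\|\cdot\|_A$ for the norm of $L^2(A)$. On $H^s=H^s(\mathbb R^n)$ define
$$B_q(u,v)=\int_{\mathbb R^n}(-\Delta)^{s/2}u\,(-\Delta)^{s/2}v+\int_\Omega quv,
\qquad (u,v)_s=B_0(u,v)+\int_{\mathbb R^n}uv .$$
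The second form is the inner product of $H^s$, with norm $\|\cdot\|_s$.

Let $V$ be the closure of $C_c^\infty(\Omega)$ in $H^s$. Its elements vanish almost everywhere outside $\Omega$. The embedding $\iota:V\to L^2(\Omega)$ is compact, by Rellich's theorem on a ball containing $\Omega$ [DPV, Theorem 7.1]. Hence $K_q=\iota^*(1-q)\iota$ is compact and self-adjoint on $V$, and
$$B_q(w,\varphi)=((I-K_q)w,\varphi)_s\qquad(w,\varphi\in V).$$
Let $d(q)$ be the number of eigenvalues of $K_q$ greater than $1$, counted with multiplicity. Let $N_q=\ker(I-K_q)$.

The space of exterior data is $H^s/V$. We identify it isometrically with
$$X=V^\perp\subset H^s .$$
A datum $F\in X$ is thus a function on all of $\mathbb R^n$. A *solution with datum $F$* is a function $u=F+w$, with $w\in V$, such that $B_q(u,\varphi)=0$ for all $\varphi\in V$. Since $F\perp V$, this says
$$(w,\varphi)_s=\int_\Omega(1-q)(F+w)\varphi\qquad(\varphi\in V), \tag{1}$$
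or equivalently $(I-K_q)w=\iota^*((1-q)F|_\Omega)$.

By the spectral theorem, $I-K_q$ is boundedly invertible on the orthogonal complement of $N_q$ in $V$, which is its range. So the data that admit a solution form a closed subspace $X_q\subset X$ with
$$\operatorname{codim}X_q\le\dim N_q<\infty .$$
For $F\in X_q$ there is exactly one solution $S_qF$ orthogonal to $N_q$, and $S_q$ is bounded and linear. The Dirichlet-to-Neumann map $\Lambda(q):X_q\to X^*$ is
$$\langle\Lambda(q)F,G\rangle=B_q(S_qF,G).$$
The right side does not change if an element of $V$ is added to $G$.

For two potentials and $F\in X_{q_1}\cap X_{q_2}$, we write throughout
$$r=q_1-q_2,\qquad u_j=S_{q_j}F,\qquad D(F)=\langle(\Lambda(q_1)-\Lambda(q_2))F,F\rangle .$$
Since $u_1,u_2\in F+V$, we have Alessandrini's identity
$$D(F)=B_{q_1}(u_1,u_2)-B_{q_2}(u_2,u_1)=\int_\Omega ru_1u_2. \tag{2}$$
Finally, $\Lambda(q_1)\ge_d\Lambda(q_2)$ means that $D\ge0$ on a closed subspace of codimension at most $d$ in $X_{q_1}\cap X_{q_2}$. We use the same notation for other quadratic forms.

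## 3. Two lemmas

**Lemma 2.**

*(a) The restrictions $F|_\Omega$, $F\in X$, are dense in $L^2(\Omega)$.*

*(b) Let $\rho\in L^\infty(\Omega)$. If $\int_\Omega\rho F^2\ge0$ for all $F$ in a subspace $Y\subset X$ of finite codimension, then $\rho\ge0$ almost everywhere.*

*Proof.* (a) Suppose that $0\ne g\in L^2(\Omega)$ is orthogonal to all the restrictions, and extend $g$ by zero. Define $v\in H^s$ by
$$(1+|\xi|^{2s})\hat v=\hat g .$$
Then $(v,F)_s=\int_\Omega gF=0$ for all $F\in X$, so $v\in X^\perp=V$. Thus $v$ and $g$ both have compact support, and $\hat v$ and $\hat g$ are entire.

Choose a unit vector $\omega\in\mathbb R^n$ with $\hat v(t\omega)\not\equiv0$. For small real $t\ne0$,
$$|t|^{2s}=\frac{\hat g(t\omega)}{\hat v(t\omega)}-1 .$$
The right side is meromorphic in $t$, so $|t|^{2s}\sim ct^\nu$ as $t\to0$, with $c\neq0$ and $\nu\in\mathbb Z$. This forces $\nu=2s$, and comparing $t$ with $-t$ shows that $\nu$ is even. That is impossible for $0<s<1$.

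(b) Write $X=Y+E$ with $\dim E<\infty$, and let $L$ be the closure of $Y|_\Omega$ in $L^2(\Omega)$. The space $L+E|_\Omega$ is closed, and it is dense by (a). So $L$ has finite codimension. By continuity, $\int_\Omega\rho f^2\ge0$ for all $f\in L$.

If $M=\{\rho<0\}$ had positive measure, the infinite-dimensional space $L^2(M)$ would contain a nonzero $f\in L$. Then $\int_\Omega\rho f^2<0$, a contradiction. ∎

**Lemma 3.** *Let $a>0$ and $0<\varepsilon<1$. There is an integer $m$ such that, whenever $\|q\|_\infty\le a$, there is a subspace $Y_q\subset X_q$ of codimension at most $m$ in $X$ with*
$$\|S_qF-F\|_\Omega\le\varepsilon\|F\|_\Omega\qquad(F\in Y_q).$$

*Proof.* Put $\eta=\varepsilon/(2+2a)$. Let $Z\subset V$ be the orthogonal complement of the eigenvectors of $\iota^*\iota$ with eigenvalue greater than $\eta$. Then $Z$ has finite codimension in $V$, and $\|w\|_\Omega^2\le\eta\|w\|_s^2$ on $Z$.

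Let $F+w$ be any solution with $w\in Z$. Taking $\varphi=w$ in (1) gives
$$\|w\|_\Omega^2\le\eta\int_\Omega(1-q)(F+w)w\le\frac\varepsilon2\big(\|F\|_\Omega+\|w\|_\Omega\big)\|w\|_\Omega ,$$
so $\|w\|_\Omega\le\varepsilon\|F\|_\Omega$.

The case $F=0$ shows that $N_q\cap Z=\{0\}$. Hence $\operatorname{codim}X_q\le\dim N_q\le\operatorname{codim}Z$. Now take $Y_q=\{F\in X_q:S_qF-F\in Z\}$ and $m=2\operatorname{codim}Z$. ∎

Let $\|q_1\|_\infty,\|q_2\|_\infty\le a$. Insert $u_j=F+(u_j-F)$ in (2). Lemma 3, the Cauchy–Schwarz inequality and $2\varepsilon+\varepsilon^2\le3\varepsilon$ give
$$\Big|D(F)-\int_\Omega rF^2\Big|\le3\varepsilon\|r\|_\infty\|F\|_\Omega^2
\qquad(F\in Y_{q_1}\cap Y_{q_2}). \tag{3}$$

## 4. Proof of Theorem 1

**$3\Rightarrow1$.** Suppose that $D\ge0$ on a subspace $Y$ of finite codimension, and fix $0<\varepsilon<1$. By (3),
$$\int_\Omega\big(r+3\varepsilon\|r\|_\infty\big)F^2\ge D(F)\ge0\qquad(F\in Y\cap Y_{q_1}\cap Y_{q_2}).$$
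This intersection has finite codimension in $X$. Lemma 2(b) gives $r\ge-3\varepsilon\|r\|_\infty$ almost everywhere. Let $\varepsilon\to0$.

**$1\Rightarrow2$.** Put $w=u_1-u_2\in V$. The equations for $u_2$ and $u_1$ give
$$B_{q_2}(w,w)=B_{q_2}(u_1,w)=-\int_\Omega ru_1w .$$
Hence (2) becomes
$$D(F)=\int_\Omega ru_1^2+B_{q_2}(w,w). \tag{4}$$
The first term is nonnegative because $r\ge0$. The second is nonnegative if $w$ is orthogonal to the eigenvectors of $K_{q_2}$ with eigenvalue greater than $1$. This imposes $d(q_2)$ continuous linear conditions on $F$.

**$2\Rightarrow3$** holds because $d(q_2)$ is finite. ∎

## 5. Further consequences of the two lemmas

### 5.1. Lipschitz stability from finitely many measurements

The next theorem contains [HL2, Theorem 5.1]. There both potentials must lie in $\mathcal Q$; here only their difference must.

**Theorem 4.** *Let $\mathcal Q\subset L^\infty(\Omega)$ be a finite-dimensional subspace, let $a>0$, and let $H_1\subset H_2\subset\cdots$ be subspaces of $X$ with dense union. There are $k\in\mathbb N$ and $\gamma>0$ with the following property. If $\|q_1\|_\infty,\|q_2\|_\infty\le a$ and $0\ne q_1-q_2\in\mathcal Q$, then some nonzero $F\in H_k\cap X_{q_1}\cap X_{q_2}$ satisfies*
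$$|D(F)|\ge\gamma\|q_1-q_2\|_\infty\|F\|_s^2 .$$

To obtain the form stated in [HL2], let $P_l$ and $P$ be the orthogonal projections onto $\overline{H_l}$ and $X_{q_1}\cap X_{q_2}$, and let primes denote dual operators. For $l\ge k$ both projections fix $F$, so
$$\big\|P_l'P'\big(\Lambda(q_1)-\Lambda(q_2)\big)PP_l\big\|_{X\to X^*}\ge\gamma\|q_1-q_2\|_\infty .$$

*Proof.* Take $m$ from Lemma 3 with $\varepsilon=1/6$. Let $\Sigma$ be the unit sphere of $\mathcal Q$.

Fix $p\in\Sigma$. For some sign $\sigma=\pm1$, the set $M=\{\sigma p>1/2\}$ has positive measure. Choose linearly independent $f_1,\dots,f_{2m+1}\in L^2(M)$. The matrix
$$\Big(\int_\Omega(\sigma p-\tfrac12)f_if_j\Big)_{i,j}$$
is positive definite. By Lemma 2(a), it stays so when the $f_i$ are replaced by sufficiently good approximations $F_i$ from some $H_l$. The $F_i$ therefore span a space $E\subset H_l$ of dimension $2m+1$, on which $\int_\Omega(\sigma p-\frac12)F^2\ge2\gamma_p\|F\|_s^2$ for some $\gamma_p>0$. Since $\|F\|_\Omega\le\|F\|_s$,
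$$\int_\Omega(\sigma\rho-\tfrac12)F^2\ge\gamma_p\|F\|_s^2
\qquad\text{if }F\in E\text{ and }\|\rho-p\|_\infty<\gamma_p. \tag{5}$$
Finitely many of the balls $\|\rho-p\|_\infty<\gamma_p$ cover the compact set $\Sigma$. Let $k$ be the largest of the corresponding indices $l$, and let $\gamma$ be the smallest of the corresponding $\gamma_p$.

Given $q_1$ and $q_2$, choose one of these balls containing $\rho=r/\|r\|_\infty$, with its sign $\sigma$ and space $E$. Since $Y_{q_1}\cap Y_{q_2}$ has codimension at most $2m$, it contains a nonzero $F\in E$. By (3) and (5),
$$\frac{\sigma D(F)}{\|r\|_\infty}\ge\int_\Omega(\sigma\rho-\tfrac12)F^2\ge\gamma\|F\|_s^2 .\qquad∎$$

### 5.2. Simultaneously localized potentials

In [HL2, Theorem 3.11] the following is proved for two potentials that agree outside $M$. Remark 3.15 there asks whether Runge approximation can give another proof. It can, for any finite number of potentials and with no support condition.

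**Theorem 5.** *Let $q_1,\dots,q_J\in L^\infty(\Omega)$, let $M\subset\Omega$ have positive measure, and let $Y\subset X$ be a subspace of finite codimension. There are $F_k\in Y\cap X_{q_1}\cap\dots\cap X_{q_J}$ such that, for every $j$,*
$$\|S_{q_j}F_k\|_M\to\infty,\qquad\|S_{q_j}F_k\|_{\Omega\setminus M}\to0 .$$

*Proof.* Fix $0<\varepsilon<1$ and take the spaces $Y_{q_j}$ from Lemma 3. The function $\chi_{\Omega\setminus M}-\varepsilon^2$ is negative on $M$. By Lemma 2(b), some $F\in Y\cap\bigcap_jY_{q_j}$ satisfies $\|F\|_{\Omega\setminus M}<\varepsilon\|F\|_\Omega$. Scale it so that $\|F\|_\Omega=\varepsilon^{-1/2}$. Lemma 3 gives
$$\|S_{q_j}F\|_{\Omega\setminus M}\le2\varepsilon^{1/2},\qquad
\|S_{q_j}F\|_\Omega\ge(1-\varepsilon)\varepsilon^{-1/2}.$$
Let $\varepsilon\to0$. ∎

### 5.3. Linearized tests and inclusion detection

As in the corresponding part of [HL2], assume now that $N_{q_1}=N_{q_2}=\{0\}$, and regard $q_2$ as the reference potential. For $\psi\in L^\infty(\Omega)$ put
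$$T_\psi(F)=\int_\Omega\psi u_2^2 .$$
This is the quadratic form of the linearized map $\Lambda'(q_2)\psi$ of [HL2]. Let $\Gamma=\iota(I-K_{q_1})^{-1}\iota^*$, which is compact and self-adjoint on $L^2(\Omega)$.

**Theorem 6.** *Let $\sigma=\pm1$.*

*(a) If $\sigma(D-T_\psi)\ge_{\rm fin}0$, then $\sigma(r-\psi)\ge0$.*

*(b) If $r\le\psi$, then $D\le_{d(q_1)}T_\psi$.*

*(c) If $\sigma(r-\psi)\ge\delta r^2$ for some $\delta>0$, then $\sigma(D-T_\psi)\ge_{\rm fin}0$. If moreover $\delta\ge\|\Gamma\|$, then $\sigma(D-T_\psi)\ge0$ on all of $X$.*

*Proof.* (a) Exactly as in (3), on $Y_{q_1}\cap Y_{q_2}$ we have
$$\Big|D(F)-T_\psi(F)-\int_\Omega(r-\psi)F^2\Big|\le3\varepsilon\big(\|r\|_\infty+\|\psi\|_\infty\big)\|F\|_\Omega^2 .$$
Apply Lemma 2(b) and let $\varepsilon\to0$.

(b) Exchanging $q_1$ and $q_2$ in (4) gives, with $w=u_1-u_2$,
$$D(F)-T_\psi(F)=\int_\Omega(r-\psi)u_2^2-B_{q_1}(w,w). \tag{6}$$
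As before, $B_{q_1}(w,w)\ge0$ under $d(q_1)$ continuous linear conditions on $F$.

(c) Put $f=ru_2|_\Omega$. For $\varphi\in V$ we have $B_{q_1}(w,\varphi)=-\int_\Omega f\varphi$. Hence $\iota w=-\Gamma f$ and $B_{q_1}(w,w)=\int_\Omega f\,\Gamma f$. It follows that
$$|B_{q_1}(w,w)|\le\delta\int_\Omega r^2u_2^2$$
whenever $f$ is orthogonal to the eigenvectors of $\Gamma$ with eigenvalue of modulus greater than $\delta$. This imposes finitely many continuous linear conditions on $F$, and none if $\delta\ge\|\Gamma\|$. Now use (6). ∎

Theorem 6 contains the tests of [HL2]. Below, $A\subset\Omega$ is measurable and $\alpha>0$.

- **Linearized monotonicity** [HL2, Theorem 4.8]. Taking $q_1=q_2$ in (a) shows that $T_\psi\ge_{\rm fin}0$ implies $\psi\ge0$. Clearly $\psi\ge0$ implies $T_\psi\ge0$.

- **The indefinite test** [HL2, Theorem 4.10]. If $r=0$ almost everywhere outside $A$, then (c) gives $-\alpha T_{\chi_A}\le D\le\alpha T_{\chi_A}$ for large $\alpha$, with no exceptional subspace. Conversely, if these inequalities hold up to finite codimension, then (a) gives $|r|\le\alpha\chi_A$.

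- **The definite tests** [HL2, Theorem 4.11]. By (a) and (b), the statements $r\le-\alpha\chi_A$, $D\le_{d(q_1)}-\alpha T_{\chi_A}$ and $D\le_{\rm fin}-\alpha T_{\chi_A}$ are equivalent. By (a), $D\ge_{\rm fin}\alpha T_{\chi_A}$ implies $r\ge\alpha\chi_A$. Conversely, $r\ge\alpha\chi_A$ implies $r-\frac\alpha2\chi_A\ge r/2\ge\delta r^2$ for small $\delta>0$, so (c) gives $D\ge_{\rm fin}\frac\alpha2T_{\chi_A}$.
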